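\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{myclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{{\cal O}}

\title{Faster eccentricity computation: One search per extremity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex of a connected graph is an \emph{extremity} if deleting its closed neighbourhood does not disconnect the graph. The class $Ext_\alpha$ consists of the connected graphs whose modular quotient has at most $\alpha$ pairwise nonadjacent extremities. It includes all connected graphs of asteroidal number at most $\alpha$. Ducoffe computed the diameter of an $m$-edge graph in $Ext_\alpha$ in $\Oh(\alpha^3m^{3/2})$ time, and all its eccentricities up to an additive error of one in $\Oh(\alpha^2m)$ time. He asked whether the exact result extends to all eccentricities.

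We give a deterministic combinatorial algorithm that computes \emph{all eccentricities exactly} in $\Oh(qm)$ time, where $q$ is the number of extremities of the quotient. On $Ext_\alpha$ this is $\Oh(\sqrt{\alpha}\,m^{3/2})$. With an additive error of one, the same algorithm takes $\Oh(\alpha m)$ time.

Both bounds are conditionally optimal over the whole range of $\alpha$, even against algorithms that use fast matrix multiplication. A polynomial improvement of either would solve Orthogonal Vectors, and would recognize arbitrary graphs of diameter two, in truly subquadratic time. For the diameter alone we obtain a matching bound from the All-Nodes $k$-Cycle problem. Finally, we compute all eccentricities of dominating pair graphs in $\Oh(m^{7/4})$ time, which answers a second question of Ducoffe.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite, simple, undirected and unweighted, and input graphs are connected. We write $n$ and $m$ for the numbers of vertices and edges. The eccentricity $e(x)$ of a vertex $x$ is the largest distance from $x$ to another vertex. The diameter and the radius are the largest and the smallest eccentricity. One breadth-first search (BFS) per vertex gives all of these values in $\Oh(nm)$ time. No \emph{truly subquadratic} algorithm, meaning one with runtime $\Oh(m^{2-\epsilon})$ for a fixed $\epsilon>0$, is known even for deciding whether the diameter is two; see~\cite{RV}. We study how many searches are needed when the graph branches out in only a few directions.

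\paragraph*{Related work.}
An independent set $A$ is \emph{asteroidal} if, for each $a\in A$, all of $A\setminus\{a\}$ lies in one component of $G\setminus N[a]$. The \emph{asteroidal number} is the largest size of such a set, and a graph is \emph{AT-free} if this number is at most two. A vertex $v$ is an \emph{extremity} if $G\setminus N[v]$ has at most one component~\cite{KKM,KS}. Pairwise nonadjacent extremities always form an asteroidal set.

Ducoffe~\cite{DucAT} computed all eccentricities of AT-free graphs in $\Oh(m^{3/2})$ time.\footnote{The preprint~\cite{Lin} announces linear time for the diameter of AT-free graphs. We do not use that claim.} In~\cite{Duc22} he introduced the class $Ext_\alpha$ of connected graphs whose quotient graph (see Sec.~\ref{sec:prelim}) has at most $\alpha$ pairwise nonadjacent extremities. His main theorem gives the diameter in $\Oh(\alpha^3m^{3/2})$ time, and all eccentricities within an additive error of one in $\Oh(\alpha^2m)$ time. If the quotient has $q$ extremities, his diameter algorithm takes $\Oh(\alpha^2qm)$ time. The exact computation of all eccentricities was left open. Later, Dragan, Ducoffe, Habib and Viennot~\cite{DDHV} computed the radius of graphs of asteroidal number $k$ in $\Oh(km^{3/2})$ time. They also gave general algorithms for all eccentricities, whose runtimes depend on a further parameter, the size of an upper certificate. We know of no earlier truly subquadratic algorithm for all eccentricities in $Ext_2$, or in graphs of asteroidal number three.

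It was observed in~\cite{Duc22} that a BFS from each extremity of the quotient would suffice. The difficulty is that listing the extremities is as hard as triangle detection~\cite{KS}. It can be done in $\Oh(nm)$ time or in $\tilde\Oh(n^\omega)$ time~\cite{NTV}, and both bounds are at least quadratic for sparse graphs.

\paragraph*{Contributions.}
We reach the runtime of one search per extremity without listing the extremities.

\begin{theorem}\label{thm:main}
Let $G\in Ext_\alpha$, and let $q$ be the number of extremities of its quotient graph.
\begin{enumerate}
\item All eccentricities of $G$, hence also its diameter and its radius, can be computed in deterministic $\Oh(qm)$ time. This is $\Oh(\sqrt{\alpha}\,m^{3/2})$.
\item Estimates with $e(x)-1\le\bar e(x)\le e(x)$ for all vertices $x$ can be computed in deterministic $\Oh(\alpha m)$ time.
\end{enumerate}
The algorithms are given neither $\alpha$ nor $q$.
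\end{theorem}

The first bound is truly subquadratic whenever $\alpha\le m^{1-\epsilon}$. The bound of~\cite{Duc22} for the diameter already becomes quadratic at $\alpha=m^{1/6}$.

Two ideas of the proof come from~\cite{Duc22}. One is to dominate the graph with at most $\alpha$ shortest paths. The other is to discard a vertex when its neighbourhood intercepts suitable shortest paths that start at a known extremity. There, the second idea is applied separately to each of $\Oh(\alpha^2)$ neighbourhoods. We instead cut the whole graph into $\Oh(\alpha)$ pieces and keep a single list of extremities. Every vertex $y$ holds one pointer to a piece and one pointer into the list. A test either shows that $y$ is irrelevant to the eccentricities in the current piece, or shows that the current extremity lies in or next to one fixed component of $G\setminus N[y]$. In both cases a pointer advances. If $y$ exhausts the list, we find a new extremity away from that component. Thus $y$ takes part in only $\Oh(q)$ tests, and we show how to run one test for every vertex in linear total time.

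\paragraph*{Matching lower bounds.}
The evidence given in~\cite{Duc22} for the exponent $3/2$ applies to combinatorial algorithms, and it does not determine the dependence on $\alpha$. We remove both limitations. Recent manuscripts announce a refutation of the Strong Exponential Time Hypothesis (see the account in~\cite{ALSX}), so we do not rely on it. We reduce directly from the following two problems.

In \textsc{Disjoint Sets} we are given two families ${\cal A},{\cal B}$ of nonempty sets whose cardinalities sum to $N$. We must decide whether some $a\in{\cal A}$ and $b\in{\cal B}$ are disjoint. Taking closed neighbourhoods as the sets decides whether an arbitrary graph has diameter at most two. The problem also contains Orthogonal Vectors, and an $\Oh(N^{2-\epsilon})$-time algorithm would refute the moderate-dimension Orthogonal Vectors conjecture~\cite{GIKW}.

In \textsc{All-Nodes $k$-Cycle} we are given a digraph with $N$ vertices and arcs in total. Its vertices are partitioned into $V_1,\dots,V_k$, and every arc goes from some $V_i$ to $V_{i+1}$, indices modulo $k$. We must decide whether every vertex of $V_1$ lies on a directed $k$-cycle. Abboud, Dalirrooyfard, Li and Vassilevska Williams~\cite{ADLV} conjecture that no fixed $\epsilon>0$ allows $\Oh(N^{2-\epsilon})$ time for all $k\ge3$.

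For $0\le\beta\le1$, let ${\cal E}_\beta$ be the class of graphs that belong to $Ext_{\lfloor m^\beta\rfloor+1}$, where $m$ is their own number of edges. Thus ${\cal E}_0=Ext_2$, and ${\cal E}_1$ contains all connected graphs. On ${\cal E}_\beta$, the bounds of Theorem~\ref{thm:main} are $\Oh(m^{(3+\beta)/2})$ and $\Oh(m^{1+\beta})$.

\begin{theorem}\label{thm:lower}
Let $0\le\beta\le1$ and $0<\epsilon\le1/2$.
\begin{enumerate}
\item If all eccentricities can be computed in $\Oh(m^{(3+\beta)/2-\epsilon})$ time on ${\cal E}_\beta$, then \textsc{Disjoint Sets} can be solved in $\Oh(N^{2-\epsilon})$ time.
\item The same conclusion holds if $\epsilon\le\beta$ and the estimates of Theorem~\ref{thm:main} can be computed in $\Oh(m^{1+\beta-\epsilon})$ time on ${\cal E}_\beta$.
\item Suppose that the diameter can be computed in $\Oh(f(\alpha)m^{3/2-\epsilon})$ time on every $Ext_\alpha$, for some function $f$, or that $\beta>0$ and it can be computed in $\Oh(m^{(3+\beta)/2-\epsilon})$ time on ${\cal E}_\beta$. Then \textsc{All-Nodes $k$-Cycle} can be solved in $\tilde\Oh(N^{2-\epsilon})$ time for every fixed $k\geq 3$.
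\end{enumerate}
\end{theorem}

\paragraph*{Applications to some graph classes.}
In the table below, the earlier bounds are from~\cite{Duc22} and concern the diameter only. Ours are for all eccentricities. The remaining definitions and the proofs are in Sec.~\ref{sec:ext}.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
Class & Diameter~\cite{Duc22} & All eccentricities\\
\hline
asteroidal number $k$ & $\Oh(k^3m^{3/2})$ & $\Oh(\sqrt{k}\,m^{3/2})$\\
$Ext_\alpha$, bipartite & $\Oh(\alpha^3m)$ & $\Oh(\alpha m)$\\
$Ext_\alpha$, triangle-free & $\Oh(\alpha^5m)$ & $\Oh(\alpha^2m)$\\
$Ext_\alpha$, maximum degree $\Delta$ & $\Oh(\alpha^3\Delta m)$ & $\Oh(\alpha\Delta m)$\\
$Ext_\alpha$, chordal & $\Oh(km)$ for asteroidal number $k$ & $\Oh(\alpha m)$\\
at most $k$ moplexes & $\Oh(k^3m^{3/2})$ & $\Oh(km)$\\
dominating target of size $k$, max.\ degree $\Delta$ & $\Oh(k^3\Delta m\log n)$ & $\Oh(k\Delta m)$\\
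dominating pair graphs & open for diameter $\le5$ & $\Oh(m^{7/4})$\\
\hline
\end{tabular}
\end{center}

\paragraph*{Organization of the paper.}
Sec.~\ref{sec:prelim} fixes the notation. In Sec.~\ref{sec:extrem} we count extremities and show how to find one. The test for discarding vertices is developed in Sec.~\ref{sec:framework}. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Secs.~\ref{sec:alg} and~\ref{sec:lower}. Sec.~\ref{sec:ext} treats the graph classes above, and Sec.~\ref{sec:ccl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex. For a set $S$ we put $N[S]=\bigcup_{v\in S}N[v]$ and $N(S)=N[S]\setminus S$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. We identify components with their vertex sets. We often use that, for every component $C$ of $G\setminus N[y]$,
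\begin{equation}\label{eq:comp}
y\notin N[C]\qquad\text{and}\qquad N[C]\setminus N[y]=C .
\end{equation}

\paragraph*{Distances.}
The distance between $x$ and $y$ is $d(x,y)$. For every vertex $z$ from which we run a BFS, we store the distances from $z$ and a shortest-path tree $T_z$ rooted at $z$, together with a preorder numbering of $T_z$ and the sizes of its subtrees. This takes $\Oh(m)$ time.

\paragraph*{Modular decomposition.}
A \emph{module} is a set $M\subseteq V$ such that every vertex outside $M$ is adjacent to all of $M$ or to none of it. A graph with at least three vertices is \emph{prime} if its only nonempty modules are $V$ and the singletons. A prime graph is connected and has no universal vertex, so all its eccentricities are at least two.

A module is \emph{strong} if it is disjoint from or comparable with every other module. For $n\ge2$, the maximal strong modules other than $V$ partition $V$. Let $\phi(x)$ be the part containing $x$. The \emph{quotient graph} $G'$ has these parts as vertices, two of them being adjacent if $G$ has an edge between them. It is isomorphic to an induced subgraph of $G$, and it can be computed in linear time~\cite{MS}. For connected $G$, Gallai's theorem~\cite{Gal} says that $G'$ is either complete or prime. The following reduction is known~\cite{CDP,Duc22}.

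\begin{lemma}\label{lem:quotient}
If $G'$ is complete, then all eccentricities of $G$ can be computed in linear time. Otherwise $e_G(x)=e_{G'}(\phi(x))$ for every vertex $x$.
\end{lemma}
\begin{proof}
Vertices in different parts have the same distance as their parts have in $G'$. Vertices in the same part are at distance at most two. So if $G'$ is complete, then $e_G(x)$ is one or two according to whether $x$ is universal. If $G'$ is prime, the claim follows from $e_{G'}(\phi(x))\ge2$.
\end{proof}

\section{Properties of graph extremities}\label{sec:extrem}

\subsection{Counting extremities}

The next bound replaces the estimate $\Oh(\alpha\sqrt m)$ of~\cite{Duc22}.

\begin{lemma}\label{lem:count}
If a connected graph with $m\geq 1$ edges has $q$ extremities, of which at most $\alpha$ are pairwise nonadjacent, then $q\le2\sqrt{\alpha m}$.
\end{lemma}
\begin{proof}
By Tur\'an's theorem, a graph with $q$ vertices and at most $m$ edges has an independent set of size at least $q^2/(2m+q)$. Apply this to the subgraph induced by the extremities. Since $q\le n\le2m$, we get $q^2\le4\alpha m$.
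\end{proof}

\subsection{Finding an extremity}

Our algorithm only ever computes extremities of a special kind.

\begin{definition}
A vertex $v$ is a \emph{tip} if $V\setminus N[v]$ is connected and every vertex of $N(v)$ has a neighbour in it. For $\eta\in\{0,1\}$, let $p_\eta$ be the largest number of tips whose pairwise distances exceed $\eta$.
\end{definition}

So $p_0$ counts all tips, $p_1$ is the largest number of pairwise nonadjacent tips, and $p_1\le p_0$. Every tip is an extremity. For extremities, the next lemma follows from the LexBFS framework of~\cite[Sec.~4]{Duc22}, which is related to the work of Berry and Bordat on moplexes~\cite{BB}. We give a direct proof, which yields a tip.

\begin{lemma}\label{lem:tip}
Let $G$ be prime, and let $C$ be a connected set with $N[C]\ne V$. A tip outside $N[C]$ can be found in $\Oh(m)$ time.
\end{lemma}
\begin{proof}
{\bf Algorithm.}
Set $M:=V\setminus N[C]$ and put the vertices of $N[C]$ in a queue. While the queue is nonempty, remove a vertex $s$ from it. If $s$ is not adjacent to all of $M$, move the vertices of $N(s)\cap M$ from $M$ to the queue.

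\smallskip\noindent
{\bf Correctness.}
The set $M$ never becomes empty. Once $s$ has been processed, it is adjacent to all of $M$ or to none of it, and this remains so as $M$ shrinks. Hence the final $M$ is a module other than $V$. By primality, $M=\{v\}$ for some $v\notin N[C]$.

Let $K$ be the component of $G\setminus N[v]$ that contains $C$. We show that every vertex $w\neq v$ is in $N[K]$, by induction on the order of entry into the queue. This is clear for $w\in N[C]$. Otherwise $w$ entered while one of its neighbours $s$ was processed. By induction $s\in N[K]$. Moreover $s\notin N[v]$, because $v$ stayed in $M$. By~\eqref{eq:comp} we have $s\in K$, and so $w\in N[K]$. Therefore $N[K]=V\setminus\{v\}$. It follows that $K=V\setminus N[v]$ and that $v$ is a tip.

\smallskip\noindent
{\bf Complexity.}
Each vertex $s$ is processed at most once. Comparing $|N(s)\cap M|$ with $|M|$ and moving the neighbours of $s$ takes $\Oh(\deg s)$ time.
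\end{proof}

\section{A framework for discarding vertices}\label{sec:framework}

Throughout this section $G$ is prime.

\subsection{Cutting the graph into pieces}

We build a dominating union of shortest paths as in~\cite[Sec.~5]{Duc22}, and then cut the paths into segments shorter than the radius.

\begin{lemma}\label{lem:pieces}
In $\Oh(p_1m)$ time we can compute a lower bound $\rho$ on the radius, connected sets $Q_1,\dots,Q_t$ with $t\le5p_1$, and a partition of $V$ into possibly empty sets $X_j\subseteq N[Q_j]$, such that
\begin{equation}\label{eq:near}
d(x,y)\le\rho\qquad\text{whenever }x\in X_j\text{ and }y\in N[Q_j].
\end{equation}
\end{lemma}
\begin{proof}
Pick any vertex $u$ and put $\rho=\max\{2,\lceil e(u)/2\rceil\}$. By primality and the triangle inequality, every eccentricity is at least $\rho$. Start with $H=\{u\}$. While $N[H]\ne V$, find a tip outside $N[H]$ by Lemma~\ref{lem:tip}, and add to $H$ a shortest path from $u$ to this tip. The tips found are pairwise nonadjacent, so there are at most $p_1$ iterations. There is at least one, since $u$ is not universal.

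Each path has at most $e(u)+1\le2\rho+1\le5(\rho-1)$ vertices. Cut it into at most five subpaths of at most $\rho-1$ vertices each, and let $Q_1,\dots,Q_t$ be all the resulting subpaths. Put every vertex $x$ in $X_j$ for the least $j$ with $x\in N[Q_j]$. Two vertices of $N[Q_j]$ are at distance at most $1+(\rho-2)+1=\rho$.
\end{proof}

We fix these sets from now on.

\subsection{The covering test}

\begin{definition}
A vertex $z$ \emph{covers} the pair $(y,j)$ if, for every $x\in X_j$, the path from $z$ to $x$ in $T_z$ contains a vertex of $N[y]\setminus\{z\}$.
\end{definition}

The point of this test is that both outcomes are useful.

\begin{lemma}\label{lem:test}
Let $y\notin N[Q_j]$, and let $C$ be the component of $G\setminus N[y]$ that contains $Q_j$.
\begin{enumerate}
\item If $z$ covers $(y,j)$, then $d(x,y)\le d(x,z)$ for every $x\in X_j$.
\item If $z$ does not cover $(y,j)$, then $z\in N[C]$.
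\end{enumerate}
\end{lemma}
\begin{proof}
In the first case some $w\in N[y]\setminus\{z\}$ is on a shortest $zx$-path, so $d(x,y)\le d(x,w)+1\le d(x,z)$.

In the second case there is an $x\in X_j$ such that the $zx$-path $P$ of $T_z$ avoids $N[y]$, except possibly at $z$. If $x=z$, then $z\in N[Q_j]\subseteq N[C]$. Otherwise $P\setminus\{z\}$ is a path of $G\setminus N[y]$ that contains $x\in N[Q_j]$. This path therefore lies in $C$, and $z$ has a neighbour on it.
\end{proof}

\subsection{Running many tests at once}

\begin{lemma}\label{lem:batch}
Consider a list of triples $(z,y,j)$ in which no vertex occurs twice as the middle entry, and suppose that the trees $T_z$ are already stored. We can decide for all the triples whether $z$ covers $(y,j)$ in total time $\Oh(m+\sum|X_j|)$, where the sum is over the distinct pairs $(z,j)$ in the list.
\end{lemma}
\begin{proof}
Let $a_z(w)$ be the preorder number of $w$ in $T_z$. The numbers in the subtree rooted at $w$ form an interval $[a_z(w),b_z(w)]$. So $z$ covers $(y,j)$ if and only if all the numbers $a_z(x)$, $x\in X_j$, lie in the union of the intervals of the vertices $w\in N[y]\setminus\{z\}$.

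For each triple and each such $w$, create an \emph{opening} record with key $(z,j,a_z(w),0)$ and a \emph{closing} record with key $(z,j,b_z(w),2)$, both labelled $y$. For each distinct pair $(z,j)$ and each $x\in X_j$, create a \emph{point} record with key $(z,j,a_z(x),1)$. There are $\Oh(m+\sum|X_j|)$ records, and the entries of the keys are integers of magnitude $\Oh(n)$. Radix sort therefore finds the distinct pairs, and sorts the records lexicographically, within the stated time.

Scan the sorted list. Maintain the number of point records seen so far and, for each $y$, the number of its intervals that are currently open. Whenever the latter number leaves zero or returns to zero, read the point counter. Summing the differences gives, for each $y$, the number of points of $X_j$ in the union of its intervals. It remains to compare this number with $|X_j|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:alg}

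One algorithm handles both the exact and the approximate problem.

\begin{theorem}\label{thm:prime}
Let $G$ be prime and $\eta\in\{0,1\}$. In deterministic $\Oh(p_\eta m)$ time we can compute values with $e(x)-\eta\le\bar e(x)\le e(x)$ for all $x\in V$.
\end{theorem}
\begin{proof}
{\bf Algorithm.}
There are three phases.

\smallskip
\emph{Phase 1.} Apply Lemma~\ref{lem:pieces}. For each $j$, choose $h_j\in Q_j$ and run a BFS from it. Declare a vertex $y$ \emph{live} if $y\notin N[Q_j]$ for some $j$. For each live $y$, choose one such $j$ and put $r(y)=h_j$. Then compute
\[
J(y)=\{\,j\mid y\notin N[Q_j]\text{ and $r(y)$ does not cover }(y,j)\,\}.
\]
Let $C_y$ denote the component of $G\setminus N[y]$ that contains $r(y)$. We compute it only when it is needed below.

\smallskip
\emph{Phase 2.} We maintain a list of tips $v_1,\dots,v_\ell$, initially empty. Every live vertex $y$ has two pointers, initially $i_y=j_y=1$. As long as some vertex is live, perform the following \emph{round}.
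\begin{enumerate}
\item If some live vertex $y$ has $i_y=\ell+1$, pick one such $y$ and compute $C_y$. By~\eqref{eq:comp} and Lemma~\ref{lem:tip}, we can find a tip outside $N[C_y]$. Append it to the list, increase $\ell$, and run a BFS from it.
\item For every live vertex $y$, with $i=i_y$ and $j=j_y$, apply the first of these rules that fits.
\begin{itemize}
\item[(a)] If $d(y,v_i)\le\eta$, then $y$ stops being live.
\item[(b)] If $j\notin J(y)$ or $v_i$ covers $(y,j)$, then increase $j_y$ by one. If now $j_y>t$, then $y$ stops being live.
\item[(c)] Otherwise increase $i_y$ by one.
\end{itemize}
\end{enumerate}
By induction, every live $y$ has $i_y\le\ell+1$ before Step~1 and $i_y\le\ell$ after it. So Step~2 is well defined.

\smallskip
\emph{Phase 3.} Let $Z=\{h_1,\dots,h_t,v_1,\dots,v_\ell\}$. Output $\bar e(x)=\max\{\rho,\ \max_{z\in Z}d(x,z)\}$ for every $x$.

\smallskip\noindent
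{\bf Complexity.}
We first bound the length of the list.

\begin{myclaim}\label{cl:inv}
If $y$ is live and $i<i_y$, then $v_i\in N[C_y]$ and $d(y,v_i)>\eta$.
\end{myclaim}
The pointer $i_y$ moved past $i$ by rule~(c). So $d(y,v_i)>\eta$, and there is a $j\in J(y)$ such that $v_i$ does not cover $(y,j)$. Let $C$ be the component of $G\setminus N[y]$ that contains $Q_j$. Neither $v_i$ nor $r(y)$ covers $(y,j)$, so both are in $N[C]$ by Lemma~\ref{lem:test}. Since $r(y)\notin N[y]$, equation~\eqref{eq:comp} gives $r(y)\in C$. Hence $C=C_y$. $\diamond$

\begin{myclaim}\label{cl:len}
At all times $\ell\le p_\eta$.
\end{myclaim}
Suppose that $v_{\ell+1}$ is appended on behalf of $y$, so that $i_y=\ell+1$. By Claim~\ref{cl:inv}, the vertices $v_1,\dots,v_\ell$ are in $N[C_y]$, whereas $v_{\ell+1}$ is not. So $v_{\ell+1}$ is new. If $\eta=1$, then $v_1,\dots,v_\ell$ are also outside $N[y]$. They are then in $C_y$ by~\eqref{eq:comp}, and none of them is adjacent to $v_{\ell+1}$. In both cases the list consists of tips at pairwise distances greater than $\eta$. $\diamond$

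\smallskip
A vertex that stays live advances exactly one pointer per round. Thus, at the start of Step~2 of round $s$, every live vertex satisfies
\begin{equation}\label{eq:diag}
i_y+j_y=s+1 .
\end{equation}
At that moment $i_y\le p_\eta$ and $j_y\le t\le5p_\eta$. Hence there are fewer than $6p_\eta$ rounds.

Step~1 takes $\Oh(m)$ time. For Step~2 we apply Lemma~\ref{lem:batch} to the triples $(v_{i_y},y,j_y)$. By~\eqref{eq:diag}, the index $j_y$ determines $i_y$. So each piece occurs together with at most one tree, and the sum in Lemma~\ref{lem:batch} is at most $\sum_j|X_j|=n$. Each round therefore takes $\Oh(m)$ time.

In Phase~1 we compute the sets $N[Q_j]$ in $\Oh(tm)$ time. We obtain the sets $J(y)$, stored as bit arrays, by applying Lemma~\ref{lem:batch} once for each $j$ to the triples $(r(y),y,j)$. As $r(y)$ takes at most $t$ values, this costs $\sum_j\Oh(m+t|X_j|)=\Oh(tm)$. Phase~3 takes $\Oh((t+\ell)n)$ time. The total is $\Oh(p_\eta m)$.

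\smallskip\noindent
{\bf Correctness.}
Clearly $\bar e(x)\le e(x)$. Let $x\in X_j$ and $y\in V$. We show that $d(x,y)\le\bar e(x)+\eta$.

If $y\in N[Q_j]$, this follows from~\eqref{eq:near}. Otherwise $y$ was live at the start of Phase~2. If $y$ was stopped by rule~(a), then $d(x,y)\le d(x,v_i)+\eta$ for some $i$. If not, then $j_y$ moved past $j$ by rule~(b). Either $j\notin J(y)$, in which case $r(y)$ covers $(y,j)$, or some $v_i$ covers $(y,j)$. In both cases Lemma~\ref{lem:test} gives $d(x,y)\le d(x,z)$ for some $z\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:quotient}, we may assume that $G'$ is prime and work in $G'$, which has at most $m$ edges. There $p_1\le\alpha$, and $p_0\le q\le2\sqrt{\alpha m}$ by Lemma~\ref{lem:count}. Apply Theorem~\ref{thm:prime} with $\eta=0$ and with $\eta=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

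The reductions use familiar ingredients: incidence graphs with hubs and tails~\cite{RV,AVW}, and binary labels~\cite{AGV}. What we add is a way to place the instances in $Ext_\alpha$. One pendant vertex disqualifies a whole neighbourhood from being extremities, and the remaining vertices are packed into cliques. A \emph{leaf} is a vertex of degree one.

\begin{lemma}\label{lem:leaf}
Let $G$ be connected, and let each of $z_1,\dots,z_s$ be adjacent to a leaf. If $V\setminus\bigcup_iN[z_i]$ is a union of $c$ cliques and $s+c\ge2$, then $G\in Ext_{s+c}$.
\end{lemma}
\begin{proof}
Let $w_i$ be a leaf adjacent to $z_i$. The module $\phi(w_i)$ has a neighbour outside itself. Any such neighbour is adjacent to $w_i$, so it is $z_i$. Hence $\phi(w_i)$ is a leaf of $G'$ attached to $\phi(z_i)$.

Let $I$ be a set of pairwise nonadjacent extremities of $G'$. We may assume $|I|\ge3$. Suppose that some $v\in I$ is a neighbour of $\phi(z_i)$ other than $\phi(w_i)$. Then $G'\setminus N[v]$ has at least two vertices, and $\phi(w_i)$ is isolated in it, which is a contradiction. Thus $I$ is covered by the $s$ cliques $\{\phi(z_i),\phi(w_i)\}$ and the images of the $c$ given cliques. So $|I|\le s+c$.
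\end{proof}

Below, $N$ is large and $\sigma=\lceil N^{(1-\beta)/2}\rceil$. For \textsc{Disjoint Sets}, let $U$ be the union of all the sets. Given ${\cal B}'\subseteq{\cal B}$, the \emph{incidence graph} has vertex set ${\cal A}\cup U\cup{\cal B}'$ and joins every set to its elements.

\subsection{Exact eccentricities}

Put $c=\lfloor N^\beta\rfloor$. Split ${\cal B}$ into $\Oh(N^{(1-\beta)/2})$ groups of at most $c\sigma$ sets. For each group ${\cal B}'$, take the incidence graph and add a vertex $z$ adjacent to all of ${\cal A}\cup U$ and to $N$ new leaves. Partition ${\cal B}'$ into at most $c$ parts of size at most $\sigma$, and make each part a clique.

The graph is connected. Since $c\sigma^2\le4N$, it has at least $N$ and at most $\Oh(N)$ edges. By Lemma~\ref{lem:leaf} it is in $Ext_{c+1}$, hence in ${\cal E}_\beta$.

A vertex $a\in{\cal A}$ is within distance two of all of $N[z]$. It is within distance two of $b\in{\cal B}'$ exactly when $a\cap b\ne\emptyset$. So $e(a)\ge3$ if and only if $a$ is disjoint from a member of ${\cal B}'$. The total time over all groups is $\Oh(N^{(1-\beta)/2}\cdot N^{(3+\beta)/2-\epsilon})=\Oh(N^{2-\epsilon})$. This proves the first statement.

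\subsection{Approximate eccentricities}

Here $\beta>0$. Split ${\cal B}$ into $\Oh(N^{1-\beta})$ groups of at most $\lfloor N^\beta\rfloor-1$ sets. For each group ${\cal B}'$, take the incidence graph. Add a vertex $z$ adjacent to all of ${\cal A}$ and a vertex $z'$ adjacent to all of $U$, each with $N$ new leaves. Attach one leaf $b^*$ to every $b\in{\cal B}'$.

The graph is connected and has between $N$ and $\Oh(N)$ edges. The vertices outside $N[z]\cup N[z']$ are covered by the edges $bb^*$. By Lemma~\ref{lem:leaf} the graph is in $Ext_{|{\cal B}'|+2}$, hence in ${\cal E}_\beta$.

A vertex $a\in{\cal A}$ is within distance three of all of $N[z]\cup N[z']$. The graph is bipartite, and $d(a,b)$ is $2$ if $a\cap b\ne\emptyset$ and $4$ otherwise. So $e(a)=5$ if $a$ is disjoint from a member of ${\cal B}'$, and $e(a)\le3$ otherwise. The estimate $\bar e(a)$ tells these cases apart. The total time is $\Oh(N^{1-\beta}\cdot N^{1+\beta-\epsilon})=\Oh(N^{2-\epsilon})$. This proves the second statement.

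\subsection{Diameter}

Fix $k$. We may assume $k\ge4$, after replacing each vertex of $V_2$ by an arc if $k=3$. Under the first assumption of the third statement, put $\beta=0$ and $c=1$. Under the second, put $c=\lfloor N^\beta/8\rfloor$. Split $V_1$ into $\Oh(N^{(1-\beta)/2})$ groups of at most $c\sigma$ vertices. For each group $S$ we build an undirected graph with layers $L_0,\dots,L_{k+2}$.
\begin{itemize}
\item The layers $L_0,L_1,L_{k+1},L_{k+2}$ are copies of $S$, and $s^i$ is the copy of $s$ in $L_i$. We add all edges $s^0s^1$ and $s^{k+1}s^{k+2}$. Each of these four layers is partitioned into at most $c$ parts of size at most $\sigma$, and each part is made a clique.
\item For $2\le i\le k$, the layer $L_i$ contains $V_i$. Arcs between these sets become edges. For $s\in S$, an arc $(s,w)$ becomes the edge $s^1w$, and an arc $(w,s)$ becomes the edge $ws^{k+1}$.
\item Give the members of $S$ distinct binary labels of a common length $\Theta(\log N)$. For each position and each bit value $b$, add a \emph{label path} with one new vertex in each of $L_2,\dots,L_k$. Join its first vertex to $s^1$ if the label of $s$ has $b$ in that position. Otherwise join its last vertex to $s^{k+1}$.
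\item Add a path $z_2,\dots,z_k$ outside the layers. Join $z_i$ to all of $L_i$ and to $N$ new leaves.
\end{itemize}
The graph is connected and has between $N$ and $\Oh(N\log N)$ edges. By Lemma~\ref{lem:leaf} it is in $Ext_{k-1+4c}$. This is $Ext_{k+3}$ in the first case, and the graph is in ${\cal E}_\beta$ in the second.

\begin{myclaim}
The diameter is at most $k+2$ if and only if every vertex of $S$ lies on a $k$-cycle.
\end{myclaim}
Give level $i$ to the vertices of $L_i$, to $z_i$, and to the leaves of $z_i$. An edge changes the level by at most one. So for $s,u\in S$ we have $d(s^0,u^{k+2})\le k+2$ exactly when some path between these vertices raises the level at every step. Such a path uses no $z_i$, because $z_2$ has no neighbour of lower level and the only such neighbour of any other $z_i$ is $z_{i-1}$. Between $s^1$ and $u^{k+1}$ it therefore follows either arcs of the digraph or a label path. A suitable label path exists if and only if $s\ne u$. Suitable arcs exist for $s=u$ if and only if $s$ is on a $k$-cycle. This proves the ``only if'' part.

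Conversely, suppose that every vertex of $S$ is on a $k$-cycle. The paths just described put all of $L_0\cup L_1$ within distance $k+2$ of all of $L_{k+1}\cup L_{k+2}$. Every vertex of $L_0\cup L_1$ is within distance three of $z_2$, and every vertex of $L_{k+1}\cup L_{k+2}$ is within distance three of $z_k$. Every other vertex is in some $N[z_i]$. Hence all remaining distances are at most $\max\{6,\ 3+(k-2)+1\}=k+2$. $\diamond$

\smallskip
The total time over all groups is $\tilde\Oh(N^{(1-\beta)/2}\cdot N^{(3+\beta)/2-\epsilon})=\tilde\Oh(N^{2-\epsilon})$. This completes the proof of Theorem~\ref{thm:lower}. \qed

\section{Extensions}\label{sec:ext}

By Lemma~\ref{lem:quotient} and Theorem~\ref{thm:prime}, any bound on the number $p_0$ of tips of a prime quotient $G'$ gives an algorithm for all eccentricities. The first row of the table is already covered by Theorem~\ref{thm:main}, since a connected graph of asteroidal number $k$ is in $Ext_k$.

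\subsection{Graph classes with few tips}

A \emph{dominating target} is a set $D$ such that every connected set containing $D$ is dominating~\cite{KKM}. A set $S$ is a \emph{minimal separator} if at least two components $C$ of $G\setminus S$ satisfy $N(C)=S$. A \emph{moplex} is a module that is a clique and whose neighbourhood is a minimal separator. Every connected graph that is not complete has a moplex~\cite{BB}.

\begin{corollary}\label{cor:classes}
All eccentricities of $G$ can be computed in deterministic time
\begin{enumerate}
\item $\Oh(\alpha m)$, $\Oh(\alpha^2m)$ and $\Oh(\alpha\Delta m)$ if $G\in Ext_\alpha$ is, respectively, bipartite, triangle-free, or of maximum degree $\Delta$;
\item $\Oh(\alpha m)$ if $G\in Ext_\alpha$ is chordal;
\item $\Oh(k\Delta m)$ if $G$ has maximum degree $\Delta$ and a dominating target of size $k$;
\item $\Oh(km)$ if $G$ has at most $k$ moplexes, where $k\geq 1$.
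\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $G'$ is prime.

(1) As in~\cite[Sec.~3.1]{Duc22}, consider the subgraph of $G'$ induced by the tips. Its independence number is at most $\alpha$. So it has at most $2\alpha$, $\alpha(\alpha+1)$ and $\alpha(\Delta+1)$ vertices in the three cases.

(2) Two nonadjacent neighbours of a tip $v$ would be joined by an induced path whose inner vertices are outside $N[v]$. Together with $v$, this path would form an induced cycle of length at least four. So the neighbourhood of every tip is a clique. Two adjacent tips would then have the same closed neighbourhood and form a module of $G'$. Hence $p_0=p_1\le\alpha$.

For the last two items, let $v$ be a tip of $G'$, and let $M$ be the corresponding module of $G$. Let $W$ be the union of the modules outside $N_{G'}[v]$. There are at least two such modules, since a single one would have the same neighbours as $v$ in the prime graph $G'$. It follows that $W$ is connected in $G$ and that $N(W)=N(M)$.

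(3) The set $W$ is connected and does not dominate $M$, so it does not contain the dominating target $D$. Thus $v\in N_{G'}[\phi(D)]$, and $p_0\le k(\Delta+1)$.

(4) Let $K$ be a component of $G[M]$. If $K$ is a clique, then it is a moplex of $G$, because $N(K)=N(W)$. Otherwise $G[K]$ has a moplex. It is also a moplex of $G$, because every vertex of $N(K)$ is adjacent to all of $K$. So the module of every tip contains a moplex, and $p_0\le k$.
\end{proof}

\subsection{Dominating pair graphs}

Two vertices form a \emph{dominating pair} if every path between them is dominating. A graph is a \emph{DP graph} if each of its connected induced subgraphs has a dominating pair. DP graphs of diameter at least six are in $Ext_2$, but no class $Ext_\alpha$ contains all connected DP graphs~\cite{Duc22}. Whether their diameter can be computed in truly subquadratic time was asked in~\cite{Duc22}.

\begin{theorem}\label{thm:dp}
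All eccentricities of a connected DP graph can be computed in deterministic $\Oh(m^{7/4})$ time.
\end{theorem}

We prove this by showing that a large asteroidal set in a DP graph forces large degrees. Call an asteroidal set of size three a \emph{spread triple} if its three closed neighbourhoods are pairwise disjoint.

\begin{lemma}\label{lem:spread}
No induced subgraph of a DP graph has a spread triple.
\end{lemma}
\begin{proof}
Suppose that $a,b,c$ is a spread triple of an induced subgraph. In that subgraph, join each two of them by an induced path that avoids the closed neighbourhood of the third. Let $H$ be induced by the three paths, and let $x,y$ be a dominating pair of $H$.

Deleting $N[a]$ leaves the $bc$-path intact and removes only the first two vertices of each path starting at $a$. So $H\setminus N[a]$ is connected. If it contained both $x$ and $y$, some $xy$-path would fail to dominate $a$. Hence $N_H[a]$ contains $x$ or $y$. The same holds for $N_H[b]$ and $N_H[c]$, which contradicts disjointness.
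\end{proof}

\begin{lemma}\label{lem:dp}
If an asteroidal set $A$ of a DP graph contains a vertex $a$ of degree $d$, then $|A|\le d^2+d+3$.
\end{lemma}
\begin{proof}
The \emph{trace} of $b\in A\setminus\{a\}$ is $N(b)\cap N(a)$. We show that there are at most $1+d+\binom d2$ distinct traces, and that each belongs to at most two vertices. This gives the bound.

\smallskip\noindent
{\bf Number of traces.}
By the Sauer--Shelah lemma~\cite{Sau}, if more than $1+d+\binom d2$ subsets of a $d$-element set are given, then there are three elements on which they induce all eight subsets. In our case we would obtain $h_1,h_2,h_3\in N(a)$ and $b_1,b_2,b_3\in A\setminus\{a\}$ such that $b_i$ is adjacent to $h_j$ exactly when $i=j$. In the subgraph induced by these six vertices and $a$, the paths $b_i,h_i,a,h_j,b_j$ show that $b_1,b_2,b_3$ is a spread triple. This contradicts Lemma~\ref{lem:spread}.

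\smallskip\noindent
{\bf Vertices with the same trace.}
Suppose that three vertices $b,c,f$ have the same trace $S$. Since $S$ lies in the neighbourhood of each of $a,b,c,f$, these four vertices remain asteroidal when $S$ is deleted. We work in $G\setminus S$ from now on. There $N[a]$ is disjoint from $N[b]\cup N[c]\cup N[f]$. We claim that
\begin{equation}\label{eq:block}
\text{for distinct $x,y\in\{b,c,f\}$, every $xy$-path meets }N[a]\cup(N(x)\cap N(y)).
\end{equation}
Indeed, an $ax$-path avoiding $N[y]$ and an $ay$-path avoiding $N[x]$ both survive the deletion of $N(x)\cap N(y)$. If~\eqref{eq:block} failed, then $a,x,y$ would be a spread triple after this deletion.

Let $R_{xy}$ be the set of vertices adjacent to $x$ and $y$ but not to the third member of $\{b,c,f\}$. If $w\in R_{bf}$ and $w'\in R_{cf}$, then the path $b,w,f,w',c$ contradicts~\eqref{eq:block}. By symmetry, at most one of the three sets $R_{xy}$ is nonempty. We may thus assume $R_{bf}=R_{cf}=\emptyset$. Then $Y=N(b)\cap N(c)$ contains every vertex adjacent to two of $b,c,f$.

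Let $P_b$ be an induced $ba$-path that avoids $N[c]$, and hence $Y$. Only its last two vertices are in $N[a]$. If $P_b$ met $N[f]$, it would do so before these two vertices. We would then get a $bf$-path avoiding $N[a]\cup Y$, contrary to~\eqref{eq:block}. So $P_b$ avoids $N[f]\cup Y$. Symmetrically, some $ca$-path avoids $N[f]\cup Y$. Together these two paths connect $b$ to $c$ outside $N[f]\cup Y$.

Finally, a $bf$-path avoiding $N[c]$ and a $cf$-path avoiding $N[b]$ both avoid $Y$. So $b,c,f$ is a spread triple after deleting $Y$, which contradicts Lemma~\ref{lem:spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
The quotient $G'$ is a DP graph, and we may assume that it is prime. Put $d=\lceil m^{1/4}\rceil$. At most $2m/d$ vertices of $G'$ have degree greater than $d$. The extremities of degree at most $d$ can be partitioned into $d+1$ independent sets. Each of these sets is asteroidal, so it has at most $d^2+d+3$ members by Lemma~\ref{lem:dp}. Hence $q=\Oh(m/d+d^3)=\Oh(m^{3/4})$, and Theorem~\ref{thm:main} applies.
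\end{proof}

\section{Conclusion}\label{sec:ccl}

Unless \textsc{Disjoint Sets} has a truly subquadratic algorithm, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the exponent of computing all eccentricities in $Ext_\alpha$, as a function of $m$ and $\alpha$, both exactly and with an additive error of one.

Three questions remain open. First, our lower bound for the diameter alone uses a different hypothesis, and it lets $\alpha$ grow with $k$. It does not exclude that fast matrix multiplication beats $m^{3/2}$ for the diameter in one particular class such as $Ext_2$. Second, our reductions do not control the asteroidal number, so they do not show that $\Oh(\sqrt k\,m^{3/2})$ is optimal for graphs of asteroidal number $k$. Third, we have no lower bound matching the exponent $7/4$ for DP graphs.

\end{document}
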